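# Solèr's theorem over arbitrary ∗-rings and the structure of 𝕃-Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikianty et al. proved that every Hilbert space over a Dedekind complete unital $f$-algebra $\mathbb L$ is a direct sum of $\ell^2$-spaces. We prove such a representation, together with the Riesz theorem, over an arbitrary ring with involution. We assume only that the module is an orthogonal summand of an orthomodular module with an infinite orthonormal sequence. The real scalars, the order, the positivity of the form and completeness all become conclusions. For division rings this is Solèr's theorem. For commutative rings it shows that $\mathbb L$-Hilbert spaces, real or complex, account for all examples.

## 1. Introduction

### Known results

Let $\mathbb L$ be a real or complex Dedekind complete unital $f$-algebra. The main structure theorem of [K+, §6.3] says that every $\mathbb L$-Hilbert space $M$ satisfies
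$$M\cong\bigoplus_{i}\ell^2(S_i,\pi_i\mathbb L)\tag{1}$$
for some disjoint idempotents $\pi_i$. The Riesz representation theorem is proved in [K+, §6.4]. The strongest related results that I know are the following.

* Kaplansky [Ka] proved (1) over commutative AW\*-algebras. Self-dual Hilbert modules are $\ell^2$-sums of modules $pA$ when $A$ is a W\*-algebra (Paschke [Pa]) or a monotone complete C\*-algebra (Hamana [Ha], Frank [Fr]). These results assume both the analytic structure of the scalars and the completeness of the module.
* Solèr [So] (see also [Ho]), extending Amemiya and Araki [AA], removed all analytic assumptions for *division rings*. An orthomodular space with an infinite orthonormal sequence is a Hilbert space over $\mathbb R$, $\mathbb C$ or $\mathbb H$.
* For general rings, Di Meglio and Heunen [DH] derive monotone completeness and summability of orthogonal families in certain ∗-categories. They assume a categorical completeness axiom, equivalent to the existence of directed colimits of isometries. They note that Solèr's theorem does not apply because their rings need not be division rings.
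* Within C\*-algebras, Christensen and Pedersen [CP] proved that properly infinite AW\*-algebras are monotone sequentially complete. Arulseelan and Hanson [AH] proved that every AW\*-algebra is normal.

### New results

A *∗-ring* is a unital associative ring $R$ with an involution. A *Hermitian module* is a right $R$-module $H$ with a biadditive $R$-valued form satisfying $\langle x,ya\rangle=\langle x,y\rangle a$ and $\langle x,y\rangle^*=\langle y,x\rangle$. We abbreviate $\langle x,x\rangle$ to $|x|^2$, and write $[X]=X^{\perp\perp}$.

A submodule is *closed* if it has the form $X^\perp$. The module $H$ is *orthomodular* if
$$H=X^\perp\oplus X^{\perp\perp}\quad\text{for every }X\subseteq H.$$
A *unitary* is a form-preserving linear bijection, and $\cong$ denotes unitary isomorphism.

A vector $b$ is a *partial isometry* if $|b|^2$ is a projection, that is, a self-adjoint idempotent. A *basis* of a closed submodule $M$ is an orthogonal family of partial isometries $b_j$ with $[b_j:j\in J]=M$. Zero vectors are allowed. These are the suborthonormal bases of [K+].

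A *Baer ∗-ring* is a ∗-ring in which the right annihilator of each subset is $pR$ for a projection $p$. An AW\*-algebra is a C\*-algebra that is a Baer ∗-ring.

**Theorem A (the scalars).** *Let $R$ be any ∗-ring, and let $H$ be an orthomodular $R$-module containing an orthonormal sequence $(e_n)_{n\ge0}$.*

1. *$R$ is a real ∗-algebra and a Baer ∗-ring. The set $R_+=\{a^*a:a\in R\}$ is the positive cone of a partial order on the self-adjoint elements, and $|x|^2\ge0$ for all $x\in H$.*
2. *If $h\ge0$, then $h$ has a positive square root and $1+h$ is invertible. Every increasing sequence that is bounded above has a supremum.*
3. *$A=\{a\in R:a^*a\le n\text{ for some }n\in\mathbb N\}$ is a real C\*-algebra containing all projections of $R$. Its complexification is an AW\*-algebra.*
4. *Every element of $R$ has the form $ak^{-1}$, where $a,k\in A$ and $k$ is invertible in $R$.*

For a family $\mathbf p=(p_j)_{j\in J}$ of projections, put
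$$\ell^2(\mathbf p)=\Big\{(a_j)\in\prod_j p_jR:\ \text{the finite sums }\sum_{j\in F}a_j^*a_j\text{ are bounded above}\Big\}.$$
If $\mathbf p$ lists $q$ once and lists $z_i$ once for each element of $S_i$, we write this set as $qR\oplus\bigoplus_i\ell^2(S_i,z_iR)$.

**Theorem B (the modules).** *Let $R$ and $H$ be as in Theorem A, and let $M$ be any closed submodule of $H$.*

1. *For every basis $(b_j)$ of $M$, with $p_j=|b_j|^2$, the map $x\mapsto(\langle b_j,x\rangle)_j$ is a unitary from $M$ onto $\ell^2(\mathbf p)$. Here $\ell^2(\mathbf p)$ carries the unique Hermitian form with $|(a_j)|^2=\sup_F\sum_{j\in F}a_j^*a_j$.*
2. *There are pairwise orthogonal central projections $z_i$ with supremum $1$, possibly empty sets $S_i$, and a projection $q$ such that*
$$M\cong qR\oplus\bigoplus_i\ell^2(S_i,z_iR).$$
*If $R$ is commutative, one can take $q=0$.*
3. *An $R$-linear map $\varphi:M\to R$ equals $\langle f,\cdot\rangle$ for some $f\in M$ if and only if $\{\varphi(x)\varphi(x)^*:x\in M,\ |x|^2\le1\}$ is bounded above.*

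Every $\mathbb L$-Hilbert space $M$ is a closed submodule of $M\oplus\ell^2(\mathbb N,\mathbb L)$, which is orthomodular by the projection theorem [K+, §6.1]. So Theorem B contains (1) and the Riesz theorem of [K+]. There is also a converse, which shows that the scalars of [K+] are forced.

**Corollary C.** *A commutative ∗-ring has an orthomodular module with an infinite orthonormal sequence if and only if it is ∗-isomorphic to $\mathbb L_1\times\mathbb L_2$, with $\mathbb L_1$ a real and $\mathbb L_2$ a complex Dedekind complete unital $f$-algebra. Either factor may be zero. Over a real or complex $\mathbb L$, the closed submodules of such modules are, up to unitary isomorphism, exactly the $\mathbb L$-Hilbert spaces.*

**Corollary D.** *Let $B$ be a Baer ∗-ring containing $u,v$ with $u^*u=v^*v=1$ and $u^*v=0$. Then all conclusions of Theorem A hold for $R=H=B$. In particular, $B$ has the same projections as a monotone sequentially complete real C\*-subalgebra whose complexification is an AW\*-algebra.*

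Corollary D extends the theorem of [CP] to abstract rings, with the C\*-structure now part of the conclusion. Solèr's theorem is not used; it is recovered in §6.

### Sources of the ideas

Moving vectors between mutually orthogonal sequences is a key step in Solèr's proof. Lemma 6 is an algebraic version of the dilation idea of [CP], arranged so that it needs no norm and no square roots. Proposition 12 is its transfinite counterpart; compare [AH, Ar] in the setting of AW\*-algebras. Our sums are modelled on the order sums of [DH]. The norm on bounded elements is a standard construction [Hn]. Lemma 9 is a module form of the additivity of partial isometries [Be], and the recursion in Lemma 10 adapts [K+, §6.3].

We use three standard facts on real C\*-algebras [Go]. These are real Banach ∗-algebras, here unital, in which $\|a^*a\|=\|a\|^2$ and every $1+a^*a$ is invertible.

* The complexification is a C\*-algebra.
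* Self-adjoint elements have the usual real-valued continuous functional calculus.
* If the involution is trivial, the algebra is $C(\Omega,\mathbb R)$ for a compact Hausdorff space $\Omega$.

## 2. Geometry of orthomodular modules

Throughout §§2–5, $R$, $H$ and $(e_n)$ are as in Theorem A. In this section $E$ is any orthomodular $R$-module.

If $|x|^2=0$, then $x\in\{x\}^\perp\cap[x]=0$. In particular, $a^*a=|e_0a|^2=0$ implies $a=0$. Also, a partial isometry $b$ satisfies $b=b|b|^2$, because the difference has inner square zero.

A closed submodule $M$ has a linear self-adjoint projection $P_M$. If $X\subseteq M$, then $X^\perp=(X^\perp\cap M)\oplus M^\perp$. Hence $[X]$ is the same whether computed in $M$ or in $E$, and $M$ is orthomodular.

If $X\perp Y$, then $[X\cup Y]=[X]\oplus[Y]$. Indeed, for $v\in[X\cup Y]$, the vector $v-P_{[X]}v-P_{[Y]}v$ lies in both $[X\cup Y]$ and $(X\cup Y)^\perp$.

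**Lemma 1.** *If $|e|^2=1$ and $x\perp e$, then $[e+x]=(e+x)R$, and $1+|x|^2$ is invertible.*

*Proof.* Put $v=e+x$. Let $w\in[v]$, and write $w=er+w'$ with $w'\perp e$. For every $y\perp e$ we have $y-e\langle x,y\rangle\perp v$, so
$$0=\langle w,\,y-e\langle x,y\rangle\rangle=\langle w'-xr,\,y\rangle .$$
Taking $y=w'-xr$ gives $w=vr$. In particular $P_{[v]}e=vr$ for some $r$, and $1=\langle v,e\rangle=(1+|x|^2)r$. Taking adjoints gives a left inverse. ∎

With $e=e_0$ and $x=e_1+\dots+e_n$, we see that every positive integer is invertible. So $R$ is a $\mathbb Q$-algebra.

Let $R[i]=R\oplus iR$, where $i$ is central, $i^2=-1$ and $i^*=-i$.

**Lemma 2.** *$R$ and $R[i]$ are Baer ∗-rings.*

*Proof.* By Lemma 1, the modules $R\cong e_0R$ and $R^2\cong e_0R\oplus e_1R$ are orthomodular. Identify $R^2$ with $R[i]$, so that its form becomes $\operatorname{Re}(u^*v)$.

Let $B$ be $R$ or $R[i]$, and let $X\subseteq B$. Put $N=\{v:Xv=0\}$ and $N'=\{v:N^*v=0\}$. Then $N=(X^*)^\perp$ in the first case, and $N=(X^*\cup iX^*)^\perp$ in the second. In both cases $N'=N^\perp$.

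So $1=p+p'$ with $p\in N$ and $p'\in N'$. For $v\in N$ we get $v^*=v^*p$. Taking $v=p$ shows that $p$ is a projection, and then $N=pB$. ∎

We record the usual consequences [Be]. The projections form a complete lattice, and $q=\sup q_j$ is characterised by
$$aq=0\iff aq_j=0\text{ for all }j.$$
If $pR$ is a two-sided ideal, then $ap=pap$ for all $a$, so $p$ is central. Hence suprema and infima of central projections are central. Finally, a ∗-subring of a Baer ∗-ring that contains all its projections is again a Baer ∗-ring.

**Lemma 3 (reflection).** *Let $(u_j)$ and $(v_j)$ be families in $E$ with $\langle u_j,u_k\rangle=\langle v_j,v_k\rangle$ and $\langle u_j,v_k\rangle=0$ for all $j,k$. Then there is a unitary $S$ of $E$ with $Su_j=v_j$ that fixes every vector orthogonal to both families. It maps $[u_j:j]$ onto $[v_j:j]$.*

*Proof.* Put $D=[u_j-v_j:j]$ and $S=1-2P_D$. Each $u_j+v_j$ is orthogonal to $D$. Thus $S$ fixes $u_j+v_j$ and negates $u_j-v_j$. Add these two equations and divide by $2$. Unitaries of $E$ commute with taking orthogonal complements, which gives the last claim. ∎

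**Lemma 4 (doubling).** *Suppose $E=[u_j:j\in J]$ for an orthogonal family in which every value of $|u_j|^2$ occurs for infinitely many $j$. Then $E\cong E\oplus E$.*

*Proof.* Split each level set of $j\mapsto|u_j|^2$ into three parts, each of the same cardinality as the whole. This gives $E=E_1\oplus E_2\oplus E_3$. By Lemma 3, $E_1\cong E_2\cong E_3$ and $E_1\oplus E_2\cong E_3$. Hence $E\cong E_3\oplus E_3\cong E_3$, and the claim follows. ∎

For an orthogonal family $(x_j)$, we say that $x$ is its *sum*, and write $x=\sum x_j$, if
$$x\in[x_j:j]\quad\text{and}\quad\langle x_j,x\rangle=|x_j|^2\text{ for all }j.$$
A sum is unique, since the difference of two sums lies in $[x_j:j]$ and is orthogonal to every $x_j$.

For a finite set $F$ put $x_F=\sum_{j\in F}x_j$. Then $x-x_F$ is orthogonal to $[x_j:j\in F]$, so
$$x-x_F=\sum_{j\notin F}x_j,\qquad |x|^2=\sum_{j\in F}|x_j|^2+|x-x_F|^2.\tag{2}$$

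**Lemma 5 (transfer).** *Suppose $E\cong E\oplus E$. Let $(x_j)$ and $(y_j)$ be orthogonal families in $E$, and let $w\in E$ satisfy*
$$|x_j|^2=|y_j|^2=\langle y_j,w\rangle\quad\text{for all }j.$$
*Put $Y=[y_j:j]$. Then $x=\sum x_j$ exists, and $|x|^2=|P_Yw|^2=|w|^2-|w-P_Yw|^2$.*

*Proof.* By definition $P_Yw=\sum y_j$. Apply Lemma 3 to $(y_j,0)$ and $(0,x_j)$ in the orthomodular module $E\oplus E$. This gives a unitary $Y\to[x_j:j]$ with $y_j\mapsto x_j$. Let $x$ be the image of $P_Yw$. ∎

## 3. Proof of Theorem A

### The order

Let $K=[e_n:n\ge0]$. By Lemma 4, $K\cong K\oplus K$. So there are form-preserving linear maps $V,W:K\to K$ with orthogonal ranges. The maps $J_n=W^nV$, $n\ge0$, preserve the form and have pairwise orthogonal ranges.

Put $\mathcal P=\{|x|^2:x\in K\}$. It contains every $a^*a$, and $a^*\mathcal Pa\subseteq\mathcal P$. The identity $|J_0x+J_1y|^2=|x|^2+|y|^2$ shows that $\mathcal P+\mathcal P\subseteq\mathcal P$. If $|x|^2+|y|^2=0$, then $J_0x+J_1y=0$, and pairing with $J_0x$ gives $|x|^2=0$. Thus $\mathcal P\cap-\mathcal P=\{0\}$.

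Since $m/n=mn/n^2$, the cone $\mathcal P$ is stable under multiplication by positive rationals. Lemma 1, applied to $J_0e_0$ and $J_1x$, shows that every element of $1+\mathcal P$ is invertible.

For self-adjoint $g,h$, write $g\le h$ if $h-g\in\mathcal P$. We will see below that $\mathcal P=R_+$.

**Lemma 6.** *Let $(x_n)_{n\ge1}$ be an orthogonal sequence in $K$ such that the partial sums of $h_n=|x_n|^2$ are bounded above. Then $x=\sum x_n$ exists, and $|x|^2$ is the supremum of these partial sums.*

*Proof.* Let $c$ be any upper bound, and put $c_n=c-h_1-\dots-h_n\in\mathcal P$. Choose $w_0\in J_0K$ with $|w_0|^2=c$. We construct vectors $y_n,w_n\in K$ such that:

* $y_1,\dots,y_n,w_n$ are pairwise orthogonal, and are orthogonal to $J_mK$ for all $m>n$;
* $w_0=y_1+\dots+y_n+w_n$, with $|y_k|^2=h_k$ and $|w_n|^2=c_n$.

Suppose stage $n$ is complete. Choose orthogonal $u,v\in J_{n+1}K$ with $|u|^2=h_{n+1}$ and $|v|^2=c_{n+1}$. The vectors $u+v$ and $w_n$ are orthogonal and have the same inner square. By Lemma 3 there is a unitary $S$ of $K$ with $S(u+v)=w_n$ that fixes $y_1,\dots,y_n$ and fixes $J_mK$ pointwise for $m>n+1$. Then $y_{n+1}=Su$ and $w_{n+1}=Sv$ have the required properties.

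Now $\langle y_n,w_0\rangle=h_n$ for all $n$. By Lemma 5, $x=\sum x_n$ exists and $|x|^2\le c$. Since sums are unique, $x$ does not depend on $c$. By (2), $|x|^2$ is itself an upper bound. ∎

Let $g_0\le g_1\le\cdots$ be bounded above. Choose $x_n\in J_nK$ with $|x_n|^2=g_n-g_{n-1}$. Lemma 6 shows that $\sup g_n$ exists.

In particular $m=\inf_n 1/n$ exists in $R$. Multiplication by $2$ is an order automorphism, so $2m=m$ and $m=0$. Therefore
$$h\le\varepsilon\text{ for all rational }\varepsilon>0\quad\Longrightarrow\quad h\le0.\tag{3}$$

### The norm

Let $s,t>0$ be rational, and let $h=h^*$. We have the identities
$$t^2(t^2-aa^*)=(t^2-aa^*)^2+a(t^2-a^*a)a^*,$$
$$2t(t\pm h)=(t\pm h)^2+(t^2-h^2),$$
$$2t(t^2-h^2)=(t-h)(t+h)(t-h)+(t+h)(t-h)(t+h).$$
They give
$$a^*a\le t^2\iff aa^*\le t^2,\qquad\quad h^2\le t^2\iff-t\le h\le t.\tag{4}$$

Suppose $a^*a\le s^2$ and $b^*b\le t^2$. Then $(ab)^*(ab)\le s^2t^2$. Expanding $(ta-sb)^*(ta-sb)\ge0$ gives $a^*b+b^*a\le2st$, so $(a+b)^*(a+b)\le(s+t)^2$.

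Thus $A$ is a ∗-subalgebra over $\mathbb Q$, and
$$\|a\|=\inf\{t\in\mathbb Q_{>0}:a^*a\le t^2\}$$
is a submultiplicative seminorm on it. By (3) it is a norm. By (4), $\|a^*\|=\|a\|$ and $\|a^*a\|=\|a\|^2$.

We also have a Cauchy–Schwarz inequality. For $x,y\in K$ and $a=\langle x,y\rangle$,
$$|x|^2\le t\quad\Longrightarrow\quad a^*a\le t|y|^2,\tag{5}$$
because $0\le|yt-xa|^2\le t^2|y|^2-ta^*a$.

**Lemma 7.** *$A$ is a real C\*-algebra.*

*Proof.* For completeness it suffices to show that $\sum_{n\ge1}a_n$ converges whenever $\|a_n\|<4^{-n}$. By Lemma 6 the sums
$$x^{(N)}=\sum_{n>N}e_n2^{-n},\qquad y^{(N)}=\sum_{n>N}e_n2^na_n$$
exist and have inner squares at most $4^{-N}$. They lie in $[e_n:n>N]$. By (2),
$$\langle x^{(0)},y^{(0)}\rangle=a_1+\dots+a_N+\langle x^{(N)},y^{(N)}\rangle .$$
By (5), the last term lies in $A$ and has norm at most $4^{-N}$. So $A$ is complete. Scalar multiplication extends by continuity to $\mathbb R$, which makes $A$ a real Banach ∗-algebra.

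For any $h\in\mathcal P$, put $k=(1+h)^{-1}$. Then $k=k(1+h)k\ge0$ and $1-k=k(h+h^2)k\ge0$. By (4), $k\in A$. In particular $1+a^*a$ is invertible in $A$ for every $a\in A$. ∎

If $h\in A\cap\mathcal P$, then $0\le t-h\le t$ for large $t$. So $\|t-h\|\le t$, and $h$ has nonnegative spectrum. Conversely, a self-adjoint element of $A$ with nonnegative spectrum is the square of a self-adjoint element. Hence $\mathcal P$ induces the usual order on $A$.

### The remaining assertions

**Square roots.** Let $h\in\mathcal P$ and $k=(1+h)^{-1}$. The element $k^{1/4}$ is invertible in $R$ because $k$ is. The element $g=(1-k)^{1/4}(k^{1/4})^{-1}$ is self-adjoint, and $g^4=h$. So $h^{1/2}:=g^2$ is a positive square root of $h$, and $\mathcal P=R_+$. If $h\ge\varepsilon$ for some rational $\varepsilon>0$, then $h$ is invertible, and so is $h^{1/2}$.

**Fractions.** For $r\in R$ put $k=(1+r^*r)^{-1}\in A$. Then $(rk)^*(rk)=k-k^2\le1$, so $rk\in A$. This proves part 4. Real scalars commute with $k$ and $rk$, hence with $r$. So $R$ is a real ∗-algebra.

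**Projections.** Let $a+ib$ be a projection of $R[i]$. Then $a=a^*$ and $a=a^2+b^*b$, so $1-a=(1-a)^2+b^*b\ge0$. Hence $a^2\le1$ and $b^*b\le1$. Thus $A[i]$ contains all projections of $R[i]$, and $A$ contains all projections of $R$. By Lemma 2, the C\*-algebra $A[i]$ is an AW\*-algebra.

**Positivity on $H$.** It suffices to treat $x\in K^\perp$. Put $h=|x|^2$ and $k=(1+h^2)^{-1}$. Then $g=|xk|^2=khk$ is a self-adjoint element of $A$. Let $g_-$ be its negative part. The vector
$$xkg_-+e_0g_-^{3/2}$$
has inner square $-g_-^3+g_-^3=0$, so it is zero. Pairing with $e_0$ gives $g_-=0$. Therefore $h=k^{-1}gk^{-1}\ge0$.

This proves Theorem A. ∎

Inequality (5) now holds on all of $H$.

## 4. Bases

**Lemma 8.** *For each nonzero $x\in H$ there is $r\in R$ such that $xr$ is a nonzero partial isometry and $|xr|^2\in R|x|^2$. If $R$ is commutative, $r$ can be chosen self-adjoint.*

*Proof.* Put $h=|x|^2$, $k=(1+h^2)^{-1}$ and $g=khk=k^2h$. Then $g$ is a nonzero positive element of $A$. Choose $0<\delta<\|g\|$, and set
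$$f=\max(g,\delta)^{-1/2},\qquad m=(g-\delta)_+\ne0 .$$
Write the right annihilator of $m$ as $(1-q)R$ with $q$ a projection. Then $q\ne0$. Since $m(1-fgf)=0$, we have $q=qfgf=qf^2k^2h\in Rh$. With $r=kfq$ we get $|xr|^2=qfgfq=q$. ∎

**Lemma 9 (gluing).** *Let $e\in H$ with $|e|^2=1$. Let $(c_j)$ be an orthogonal family of partial isometries in $\{e\}^\perp$ whose projections $q_j=|c_j|^2$ are pairwise orthogonal. Then there is $c\in H$ with $|c|^2=\sup q_j$, $cq_j=c_j$ and $[c]=[c_j:j]$.*

*Proof.* Put $q=\sup q_j$. A vector is orthogonal to $eq$ exactly when it is orthogonal to every $eq_j$. So $[eq]=[eq_j:j]$. Lemma 3 gives a unitary $S$ with $S(eq_j)=c_j$. Take $c=S(eq)$. ∎

**Lemma 10.** *Let $M\subseteq H$ be closed, and suppose $M^\perp$ contains a vector $e$ with $|e|^2=1$. Then there are pairwise orthogonal central projections $z_i$ with supremum $1$, and a basis of $M$ consisting of one partial isometry $d$ and of vectors $b_{i,s}$, $s\in S_i$, with $|b_{i,s}|^2=z_i$.*

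*Proof.* **Step 1.** We show that every closed $N\subseteq M$ contains a partial isometry $b$ such that, with $p=|b|^2$,
$$y=yp\quad\text{for all }y\in N\cap\{b\}^\perp.\tag{6}$$
Take a maximal orthogonal family of nonzero partial isometries in $N$ whose projections are pairwise orthogonal. Glue it to a vector $b$ by Lemma 9.

Suppose $y\in N\cap\{b\}^\perp$ and $x=y(1-p)\ne0$. Lemma 8 gives a nonzero partial isometry $xr\in N\cap\{b\}^\perp$ with $|xr|^2p=0$. This contradicts maximality, so (6) holds. Note that (6) forces $b\ne0$ if $N\ne0$.

**Step 2.** By transfinite recursion put $M_\alpha=M\cap\{b_\beta:\beta<\alpha\}^\perp$, and choose $b_\alpha\in M_\alpha$ by Step 1. Write $p_\alpha=|b_\alpha|^2$. Nonzero orthogonal vectors are distinct, so $M_\gamma=0$ for some ordinal $\gamma$.

The set $\{a:M_\alpha a=0\}$ is a two-sided ideal. It is also the right annihilator of $\{|x|^2:x\in M_\alpha\}$. So it equals $(1-t_\alpha)R$ for a central projection $t_\alpha$. The $t_\alpha$ decrease, and they vanish for $\alpha\ge\gamma$. By (6) and the fact that $b_\alpha\in M_\alpha$,
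$$t_{\alpha+1}\le p_\alpha\le t_\alpha .$$

Split $b_\alpha$ into the orthogonal vectors $u_\alpha=b_\alpha t_{\alpha+1}$ and $d_\alpha=b_\alpha(1-t_{\alpha+1})$. Then
$$|u_\alpha|^2=t_{\alpha+1},\qquad|d_\alpha|^2=p_\alpha-t_{\alpha+1}\le t_\alpha-t_{\alpha+1}.$$
So the projections $|d_\alpha|^2$ are pairwise orthogonal, and Lemma 9 glues the $d_\alpha$ to a single vector $d$. This vector and the $u_\alpha$, $\alpha<\gamma$, form a basis of $M$.

**Step 3.** For $\beta\le\gamma$ put
$$z_\beta=\Big(\inf_{\alpha<\beta}t_{\alpha+1}\Big)-t_{\beta+1},$$
where the empty infimum is $1$. These are pairwise orthogonal central projections. The product $t_{\alpha+1}z_\beta$ equals $z_\beta$ if $\alpha<\beta$, and equals $0$ otherwise.

If $az_\beta=0$ for all $\beta\le\gamma$, then transfinite induction gives $a=at_{\beta+1}$ for all $\beta\le\gamma$, so $a=0$. Hence $\sup z_\beta=1$.

It follows that a vector orthogonal to all $u_\alpha z_\beta$ with $\alpha<\beta\le\gamma$ is orthogonal to all $u_\alpha$. So these vectors, together with $d$, form the required basis, with $S_\beta=\{\alpha:\alpha<\beta\}$. ∎

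**Corollary 11.** *$H\cong H\oplus H$, and the conclusion of Lemma 10 holds for every closed $M\subseteq H$.*

*Proof.* Apply Lemma 10 to $K^\perp$, and put $q=|d|^2$. Enlarge the resulting basis by the vectors
$$e_{2n}z_i,\qquad e_{2n+1}q,\qquad e_{2n+1}(1-q)$$
for all $n$ and $i$. This gives a basis of $H$ in which every inner square occurs infinitely often. By Lemma 4, $H\cong H\oplus H$. Now apply Lemma 10 to $M\oplus0\subseteq H\oplus H$. ∎

## 5. Proof of Theorem B

The basis of $M$ may be uncountable, while the hypothesis supplies only countably many orthonormal vectors. So we cannot use a fresh copy of $K$ at each step, as we did in Lemma 6. Instead, each vector of the family being summed supplies the room needed for its own step.

**Proposition 12.** *Let $(x_j)$ be any orthogonal family in $H$ whose finite sums $\sum_{j\in F}|x_j|^2$ are bounded above. Then $x=\sum x_j$ exists, and $|x|^2=\sup_F\sum_{j\in F}|x_j|^2$.*

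*Proof.* Index the family by an ordinal $\gamma$. By induction, assume the result for each initial segment $(x_\alpha)_{\alpha<\beta}$ with $\beta<\gamma$. Put $h_\alpha=|x_\alpha|^2$. Let $c$ be any upper bound of the finite sums, and let $\varepsilon>0$ be rational.

By Corollary 11 we may work in $H\oplus H$, with the $x_\alpha$ in the first summand. Choose $w$ in the second summand with $|w|^2=c+\varepsilon$. We recursively construct pairwise orthogonal vectors $y_\alpha$, $\alpha<\gamma$, such that
$$|y_\alpha|^2=\langle y_\alpha,w\rangle=h_\alpha,\qquad y_\alpha\perp x_\delta\ \text{ for all }\delta>\alpha.\tag{7}$$

Suppose $y_\alpha$ has been constructed for all $\alpha<\beta$, where $\beta<\gamma$. Put $Y=[y_\alpha:\alpha<\beta]$ and $v=w-P_Yw$. Then $v\perp Y$, and both $Y$ and $v$ are orthogonal to $x_\delta$ for all $\delta\ge\beta$.

Write $h=h_\beta$. The element $c-h$ bounds all finite sums of the $h_\alpha$ with $\alpha<\beta$. By Lemma 5 and the induction hypothesis,
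$$|P_Yw|^2=\Big|\sum_{\alpha<\beta}x_\alpha\Big|^2\le c-h .$$
Hence $|v|^2\ge h+\varepsilon$.

It follows that $g=(|v|^2)^{1/2}$ is invertible, and that $m=g^{-1}hg^{-1}$ satisfies $0\le m\le1$. Define
$$y_\beta=v\,g^{-2}h+x_\beta\,g^{-1}(1-m)^{1/2}g .$$
This vector is orthogonal to $Y$ and to every $x_\delta$ with $\delta>\beta$. Since $v\perp x_\beta$,
$$|y_\beta|^2=hg^{-2}h+g(1-m)^{1/2}m(1-m)^{1/2}g=gm^2g+g(m-m^2)g=h .$$
Since $\langle v,w\rangle=g^2$ and $x_\beta\perp w$, we also have $\langle y_\beta,w\rangle=h$. This completes the recursion.

By (7) and Lemma 5, $x=\sum x_\alpha$ exists and $|x|^2\le c+\varepsilon$. The sum does not depend on $c$ or $\varepsilon$, so (3) gives $|x|^2\le c$ for every upper bound $c$. By (2), $|x|^2$ is itself an upper bound. ∎

**Proof of part 1.** Let $(a_j)\in\ell^2(\mathbf p)$. Since $|b_ja_j|^2=a_j^*a_j$, Proposition 12 gives a vector $x=\sum b_ja_j\in M$ with $|x|^2=\sup_F\sum_{j\in F}a_j^*a_j$. By (2), $x-b_ka_k\perp b_k$, so $\langle b_k,x\rangle=a_k$ for every $k$.

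Conversely, let $x\in M$ and put $a_j=\langle b_j,x\rangle\in p_jR$. Then
$$|x|^2-\sum_{j\in F}a_j^*a_j=\Big|x-\sum_{j\in F}b_ja_j\Big|^2\ge0,$$
so $(a_j)\in\ell^2(\mathbf p)$. The coefficient map is injective because $(b_j)$ is a basis. It is therefore a linear bijection onto $\ell^2(\mathbf p)$, and it transports the form of $M$ to a Hermitian form with the stated diagonal.

For uniqueness, let $D$ be a Hermitian form with zero diagonal. Then $D(x,y)+D(y,x)=0$ for all $x,y$. Replacing $y$ by $ya$, where $a=D(y,x)$, gives $2a^*a=0$. So $D=0$.

**Proof of part 2.** Apply part 1 to the basis given by Corollary 11, with $q=|d|^2$. If $R$ is commutative, use instead the basis consisting of the vectors $dz_i$, $b_{i,s}q$ and $b_{i,s}(1-q)$. Its inner squares belong to the family of central projections $z_iq$ and $z_i(1-q)$. These are pairwise orthogonal and have supremum $1$.

**Proof of part 3.** Call $\varphi$ *bounded* if it satisfies the stated condition. Each map $\langle f,\cdot\rangle$ is bounded, by (5). Differences of bounded maps are bounded, since $(a-b)(a-b)^*\le2aa^*+2bb^*$.

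Let $\varphi$ be bounded, with a bound $c\ge1$. For $y\in M$ and rational $\varepsilon>0$, put $k=(|y|^2+\varepsilon)^{1/2}$. Then $|yk^{-1}|^2\le1$, so $a=c^{-1/2}\varphi(y)k^{-1}$ satisfies $aa^*\le1$. By (4), $a^*a\le1$. Multiplying by $k$ on both sides and using (3), we obtain
$$\varphi(y)^*c^{-1}\varphi(y)\le|y|^2.\tag{8}$$

Choose a basis $(b_j)$ of $M$, and put $a_j=\varphi(b_j)^*\in p_jR$. For finite $F$, let $s=\sum_{j\in F}a_j^*a_j$ and $y=\sum_{j\in F}b_ja_j$. Then $\varphi(y)=|y|^2=s$, so (8) gives $sc^{-1}s\le s$. Therefore
$$0\le(c-s)c^{-1}(c-s)=c-2s+sc^{-1}s\le c-s .$$
So $f=\sum b_ja_j$ exists. The bounded map $\psi=\varphi-\langle f,\cdot\rangle$ vanishes on every $b_j$.

Let $c'\ge1$ be a bound for $\psi$, and let $x\in M$. By part 1, $x=\sum x_j$ with $x_j=b_j\langle b_j,x\rangle$. We have $\psi(x)=\psi(x-x_F)$. So (8) for $\psi$, together with (2), gives
$$\psi(x)^*(c')^{-1}\psi(x)\le|x|^2-\sum_{j\in F}|x_j|^2 .$$
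The right side has infimum $0$ by Proposition 12. Hence $\psi(x)=0$. ∎

## 6. Consequences

**Proof of Corollary C.** Let $R$ be commutative and satisfy the hypothesis of Theorem A. Write $R_{sa}$ and $A_{sa}$ for the self-adjoint parts of $R$ and $A$.

*The self-adjoint part.* The algebra $A_{sa}$ is a real C\*-algebra with trivial involution, so $A_{sa}=C(\Omega,\mathbb R)$. It contains all projections of $R$, so it is a Baer ∗-ring.

Let $U\subseteq\Omega$ be open. The annihilator of the functions vanishing off $U$ consists of the functions vanishing on $\overline U$. This ideal is generated by a projection, so $\overline U$ is clopen. Thus $\Omega$ is Stonean.

By the proof of Theorem A(4), $R_{sa}$ is the localisation of $C(\Omega,\mathbb R)$ at the set of its elements that are invertible in $R$. Such an element is not a zero divisor. Its zero set is therefore nowhere dense, so it is invertible in the Dedekind complete $f$-algebra $C_\infty(\Omega)$ described in [K+, §2.1]. We obtain inclusions of algebras
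$$C(\Omega,\mathbb R)\subseteq R_{sa}\subseteq C_\infty(\Omega).$$

Suppose $g\in C_\infty(\Omega)$ and $|g|\le|h|$ with $h\in R_{sa}$. Then $g/(1+h^2)$ is bounded, so $g\in R_{sa}$. Thus $R_{sa}$ is an order ideal and a unital subalgebra of $C_\infty(\Omega)$. Hence it is a Dedekind complete unital $f$-algebra.

*The skew part.* Take a maximal family of nonzero elements $j_\lambda=-j_\lambda^*$ such that the $q_\lambda=j_\lambda^*j_\lambda$ are pairwise orthogonal projections. Put $z=\sup q_\lambda$.

The vectors $e_1j_\lambda$ are pairwise orthogonal partial isometries in $[e_1]=e_1R$. Lemma 9 gives $j\in R$ with $j^*j=z$ and $jq_\lambda=j_\lambda$. Since $j=jz$ and $(j+j^*)q_\lambda=0$ for all $\lambda$, we have $j^*=-j$ and $j^2=-z$.

Let $s=-s^*$. If $s(1-z)\ne0$, then Lemma 8 applied to $e_1s(1-z)$ would enlarge the maximal family. So $s=sz=j(-js)$, and $-js$ is self-adjoint. Consequently
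$$R=(1-z)R_{sa}\times\big(zR_{sa}\oplus j\,zR_{sa}\big),$$
which has the form $\mathbb L_1\times\mathbb L_2$.

Conversely, over such a product, the module $\ell^2(\mathbb N,\mathbb L_1)\times\ell^2(\mathbb N,\mathbb L_2)$ is orthomodular by [K+, §6.1], and it contains an infinite orthonormal sequence.

*The modules.* We saw in §1 that every $\mathbb L$-Hilbert space occurs as a closed submodule. For the converse, note that over $\mathbb L$ the cone $\{a^*a\}$ is the lattice cone. By Theorem B, each closed submodule is unitarily isomorphic to some $\ell^2(\mathbf p)$. This is a submodule of $\ell^2(J,\mathbb L)$ that is closed under order convergence. It is complete because $\ell^2(J,\mathbb L)$ is complete [K+, §4]. ∎

**Proof of Corollary D.** Give $B$ the form $\langle x,y\rangle=x^*y$. For $X\subseteq B$, the Baer property gives $X^\perp=pB$ for a projection $p$, and then $X^{\perp\perp}=(1-p)B$. So $B$ is orthomodular. The sequence $e_n=v^nu$ is orthonormal, and Theorem A applies. ∎

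**Solèr's theorem.** Suppose $R$ is a division ring. Then $A$ has no zero divisors, so each self-adjoint element of $A$ has one-point spectrum and is a real scalar. In particular $(1+r^*r)^{-1}$ is real for every $r\in R$, which gives $R=A$.

By the real Gelfand–Mazur theorem, $R$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. The involution is the usual conjugation, because $a+a^*$ and $a^*a$ are always real. Theorem B then gives $H\cong\ell^2(S,R)$.

## 7. Scope and sharpness

**Further examples.** Let $B$ be a Baer ∗-ring and $p\in B$ a projection. Then $Bp$, with the form $x^*y$, is an orthomodular $pBp$-module. Indeed, $X^\perp=qBp$ and $X^{\perp\perp}=(1-q)Bp$ for a suitable projection $q$.

For instance, let $N$ be a II$_1$ factor, let $B$ be the Baer ∗-ring of measurable operators affiliated with $N\,\bar\otimes\,B(\ell^2)$, and let $p=1\otimes e_{11}$. The vectors $1\otimes e_{n1}$ are orthonormal, and $R=pBp$ is the Murray–von Neumann algebra of operators affiliated with $N$. This ring is not commutative, not a C\*-algebra and not a division ring.

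**The orthonormal sequence is needed.** The space $\mathbb Q^n$ is orthomodular, so no finite orthonormal family suffices. Keller's non-classical orthomodular space [Ke] shows that an infinite orthogonal sequence does not suffice either.

**The summand $qR$ is needed.** Over $R=M_2(\mathbb R)$, the module $e_{11}R$ has real dimension $2$. It is therefore not a sum of modules $\ell^2(S,zR)$ with $z$ central.

**What is not claimed.** The cardinalities of the sets $S_i$ need not be unique, even over commutative AW\*-algebras [Oz]. Theorem A asserts monotone completeness for sequences only. A complete list of the possible scalar rings is obtained here only for commutative rings and for division rings.
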